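# Exact inversion of the X-ray normal operator on every Anosov surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richardson inverted Guillarmou's normal operator $\Pi_0$ on closed surfaces of constant negative curvature, and asked for an approximate formula in variable curvature. We give an exact formula on every closed Anosov surface. We first prove an identity of Pestov–Uhlmann type with a smoothing error $W^2$. We then show that $W$ is always a strict contraction for the norm defined by $\Pi_0$, so the error can be removed with no assumption on the curvature. As consequences, we reconstruct a function from its integrals over closed geodesics and invert the normal operator on tensors of every order. We also extend Richardson's closed formula to hyperbolic manifolds of every dimension.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold whose geodesic flow $\varphi_t$ on $SM$ is Anosov, with generator $X$. We regard functions on $M$ as functions on $SM$ through $\pi_0:SM\to M$. We write $\operatorname{av}F$ for the mean value of $F$, and a subscript $\diamond$ denotes the mean-zero subspace. The Laplacian $\Delta$ is nonpositive. Guillarmou's operator [G] is given by $\Pi1=0$ and
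$$\Pi F=\lim_{z\to0^+}\int_{\mathbb R}e^{-z|t|}F\circ\varphi_t\,dt\in\mathcal D'(SM),\qquad F\in C^\infty_\diamond(SM).$$
The normal operator on symmetric $m$-tensors is $\Pi_m=\pi_{m*}\Pi\pi_m^*$, where $\pi_m^*$ evaluates a tensor on unit vectors and $\pi_{m*}$ is its adjoint.

### Previous results

* Guillarmou [G] proved that $\Pi_0$ is elliptic of order $-1$ and injective on mean-zero functions. This gives an inverse, but no formula for it.
* Richardson [R] proved that on surfaces of constant curvature $K<0$,
$$\Delta S_K\Pi_0f=-8\pi^2f,\qquad S_Kf(x)=\int_{S_xM}\int_0^\infty e^{-\sqrt{-K}\,t}f(\gamma_{x,v}(t))\,dt\,dS_x(v),\tag{1}$$
for $f\in C_\diamond^\infty(M)$. He asked whether (1) extends to an *approximate* formula in variable curvature, with an error related to the one for surfaces with boundary. I know of no earlier answer.
* For surfaces with boundary, Pestov and Uhlmann [PU1] recover $f+W^2f$ from the X-ray transform of $f$ on simple surfaces, where $W$ is smoothing. Guillarmou and Monard [GM] allow hyperbolic trapping. Krishnan [Kr] and [GM] remove the error by a Neumann series, but only for metrics close to constant curvature.

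### New results

Let $M$ be an oriented Anosov surface. Let $V$ generate rotation in the fibres of $SM$, and put $X_\perp=[X,V]$. Let $\mathsf E=\frac1{2\pi}\pi_{0*}$ be the fibre average. We use the pairing $\langle F,F'\rangle=\frac1{2\pi}\int_{SM}F\overline{F'}\,d\Sigma$, with $d\Sigma$ the Liouville measure. It restricts to the $L^2(M)$ product. Put
$$R_z=\int_0^\infty e^{-zt}\varphi_t^*\,dt=(z-X)^{-1},\qquad R=\lim_{z\to0^+}\big(R_z-z^{-1}\operatorname{av}\big),$$
so that $\Pi=R+R^*$. Define three operators on functions on $M$:
$$N=\frac1{4\pi}\Pi_0,\qquad Q=\frac1{4\pi}(\star d)^*\,\Pi_1\,(\star d),\qquad W=\mathsf EX_\perp R\,\mathsf E .$$
Here $\star$ is the Hodge star. The definition of $W$ is the same as that of the error operator in the boundary case [GM].

**Theorem 1.** *Let $M$ be any closed connected oriented Anosov surface.*

**(a)** *$W$ has a smooth Schwartz kernel, and for $f\in C^\infty_\diamond(M)$,*
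$$\frac1{4\pi}Q\,\Pi_0f=f+W^2f.\tag{2}$$

**(b)** *The norm $\|f\|_N=\langle Nf,f\rangle^{1/2}$ is an equivalent Hilbert norm on $H_\diamond^{-1/2}(M)$. For this norm $W$ is skew-adjoint, and its operator norm $q$ satisfies $q<1$.*

**(c)** *For every $f\in C_\diamond^\infty(M)$,*
$$\boxed{\,f=\frac1{4\pi}\sum_{k=0}^\infty(-W^2)^k\,Q\,\Pi_0f\,}\tag{3}$$
*For every $r$, the error after $j\ge1$ terms has $C^r$ norm at most $C_r\,q^{2j-1}\|f\|_{H^{-1/2}}$.*

**(d)** *In constant curvature, $W=0$ and $Q=-\frac1{2\pi}\Delta S_K$, so (3) reduces to (1).*

Part (a) answers Richardson's question. Parts (b) and (c) make the formula exact, even when the curvature is far from constant or changes sign. For nonorientable $M$, apply the theorem on the oriented double cover. The operators $Q$ and $W^2$ do not depend on the orientation, so (3) descends to $M$.

Put $G=\sum_{k\ge0}(-W^2)^kQ$. We will see that $G$ is symmetric, extends to distributions, and satisfies $GN=NG=I-\operatorname{av}$. In particular, for $f\in C^\infty(M)$,
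$$w=\frac{\operatorname{av}f}{2\pi}+\frac1{4\pi}\Pi Gf$$
solves $Xw=0$ and $\pi_{0*}w=f$. This extends the construction of invariant distributions in [R] to all Anosov surfaces.

Formula (3) also leads to an inversion of the X-ray transform itself. Let $\gamma$ range over the oriented primitive closed geodesics. Let $\ell_\gamma$ be the length of $\gamma$, $\delta_\gamma$ its arclength measure, and $I_0f(\gamma)=\int f\,d\delta_\gamma$. Let $\Lambda_\gamma>1$ be the modulus of the expanding eigenvalue of its linearized Poincaré map.

**Corollary 2.** *On every closed connected Anosov surface, every $f\in C^\infty(M)$ satisfies*
$$\operatorname{av}f=\lim_{s\to0^+}s\sum_\gamma\frac{e^{-s\ell_\gamma}}{\Lambda_\gamma}I_0f(\gamma)$$
*and, in $\mathcal D'(M)$,*
$$f=\operatorname{av}f+\frac{\operatorname{Area}M}{2}\lim_{s\to0^+}s\sum_\gamma\frac{e^{-s\ell_\gamma}}{\Lambda_\gamma}\big(I_0f(\gamma)-\ell_\gamma\operatorname{av}f\big)\,G\delta_\gamma .$$

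In Section 6 we invert $\Pi_m$, modulo potential tensors, for every $m$ on every oriented Anosov surface. This uses the same series and one finite positive definite linear system. Our last result concerns higher dimensions.

**Theorem 3.** *Let $M$ be a closed connected $n$-manifold of curvature $-1$, with $n\ge2$. Let $\omega_k$ be the volume of the unit $k$-sphere. Put*
$$\sigma_n(t)=\sinh^{n-1}t\int_t^\infty\frac{dr}{\sinh^nr},\qquad Sf(x)=\int_{S_xM}\int_0^\infty\sigma_n(t)f(\gamma_{x,v}(t))\,dt\,dS_x(v).$$
*Then for $f\in C^\infty_\diamond(M)$,*
$$\Delta S\,\Pi_0f=-\frac{2\pi^2\omega_{n-2}^2}{n-1}\,f .$$

Since $\sigma_2(t)=e^{-t}$ and $\omega_0=2$, the case $n=2$ is (1). For decaying functions on hyperbolic space itself, formulas of this kind are due to Helgason and to Berenstein and Casadio Tarabusi [BC].

I do not bound $q$ explicitly in terms of the curvature, and I do not treat variable curvature in dimension three or more.

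## 2. Known tools

In Sections 2–6, $M$ is an oriented Anosov surface. Let $E_s^*$ and $E_u^*$ be the annihilators of $\mathbb RX\oplus E_s$ and $\mathbb RX\oplus E_u$. Let $\Phi_t$ be the symplectic lift of $\varphi_t$ to $T^*SM$. We use the following published results.

**(F1)** [Kl] $M$ has no conjugate points, and no nonzero covector in $E_s^*\cup E_u^*$ annihilates $V$.

**(F2)** ([FS] and [DZ, Prop. 3.3]; see [G, Thm. 2.1, Prop. 2.3, Lemma 2.5].) The family $R_z^\circ=R_z-z^{-1}\operatorname{av}:C^\infty(SM)\to\mathcal D'(SM)$ extends holomorphically to a complex neighbourhood $U$ of $[0,\infty)$. For $z\in U$, the wavefront set of its kernel lies in
$$\{(\xi,-\xi)\}\ \cup\ \{(\xi,-\Phi_t\xi):t\ge0,\ \xi(X)=0\}\ \cup\ (E_s^*\times E_u^*).$$

**(F3)** [G, Thms. 1.1, 3.1] $\Pi_0$ is an elliptic pseudodifferential operator of order $-1$, and $X\Pi=\Pi X=0$. If $F\in C_\diamond^\infty(SM)$ and $\Pi F=0$, then $F=Xu$ with $u$ smooth.

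Let $\mathcal P_m\subset C^\infty(SM)$ be the image of the smooth complex symmetric $m$-tensors under $\pi_m^*$, and put $\mathcal P_{-1}=0$.

**(F4)** ([DS] for $m\le1$; [G, Thm. 1.4] for all $m$.) If $F\in\mathcal P_m$ integrates to zero over every closed orbit, then $F\in X\mathcal P_{m-1}$.

We also use the fibrewise Fourier decomposition [GK]. Put $\Omega_k=\{u\in C^\infty(SM):Vu=iku\}$. The operators $\eta_\pm=\frac12(X\pm iX_\perp):\Omega_k\to\Omega_{k\pm1}$ are elliptic, and $\eta_+^*=-\eta_-$. For $h\in C^\infty(M)$ we have $X_\perp h=\pi_1^*(\star dh)$.

The Hilbert transform $H$ acts on $\Omega_k$ as multiplication by $-i\operatorname{sgn}k$, with $\operatorname{sgn}0=0$. It is bounded on $L^2$ and continuous on $C^\infty$ and on $\mathcal D'$. On $\mathcal D'(SM)$,
$$[H,X]=X_\perp\mathsf E+\mathsf EX_\perp,\qquad \mathsf EX_\perp H=\mathsf EX,\qquad \mathsf EH=H\mathsf E=0.\tag{4}$$
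The first identity is the Pestov–Uhlmann commutator formula [PU2]. It is the sum of the two identities $[H,\eta_\pm]=\mp i(\eta_\pm\mathsf E+\mathsf E\eta_\pm)$, which are checked on each $\Omega_k$. In the second identity, both sides send $u=\sum u_k$ to $\eta_+u_{-1}+\eta_-u_1$.

## 3. Regularity

**Lemma 4.** *Let $D$ be a differential operator on $SM$. Then $(z,F)\mapsto\mathsf EDR_z^\circ F$ is a continuous map $U\times C^\infty(SM)\to C^\infty(M)$.*

*Proof.* Fix $F$. By (F2) and [H1, Thm. 8.2.12], $\operatorname{WF}(DR_z^\circ F)\subset E_s^*$. Only covectors annihilating $V$ contribute to the wavefront set of a fibre integral. So by (F1), $h_z=\mathsf EDR_z^\circ F$ is smooth for each $z\in U$.

Let $e_j$ be an orthonormal eigenbasis of $-\Delta$, with eigenvalues $\mu_j$. The functions $c_j(z)=\langle h_z,e_j\rangle$ are holomorphic. The family $h_z$ is locally bounded in $\mathcal D'(M)$, so $|c_j(z)|\le C(2+\mu_j)^C$ locally uniformly in $z$. The subharmonic functions
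$$\frac{\log|c_j(z)|}{\log(2+\mu_j)}$$
are therefore locally uniformly bounded above. They tend to $-\infty$ pointwise, because each $h_z$ is smooth. By Hartogs' lemma [H2, Thm. 1.6.13], they tend to $-\infty$ locally uniformly. Hence $\sum c_j(z)e_j$ converges locally uniformly in every Sobolev space, and $z\mapsto h_z$ is continuous into $C^\infty(M)$.

By the closed graph theorem, each $\mathsf EDR_z^\circ$ is continuous from $C^\infty(SM)$ to $C^\infty(M)$. By Banach–Steinhaus, these operators are equicontinuous for $z$ in a compact set. Joint continuity follows. ∎

Let $AF(x,v)=F(x,-v)$. Then $A\varphi_t^*A=\varphi_{-t}^*$, so $R^*=ARA$. Also $A\mathsf E=\mathsf EA=\mathsf E$, $AX_\perp=-X_\perp A$ and $X_\perp^*=-X_\perp$. Therefore
$$N=\tfrac12\mathsf E\Pi\mathsf E=\mathsf ER\mathsf E,\qquad Q=-\tfrac12\mathsf EX_\perp\Pi X_\perp\mathsf E=-\mathsf EX_\perp RX_\perp\mathsf E,\qquad W^*=\mathsf ERX_\perp\mathsf E.\tag{5}$$
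In particular $N$ and $Q$ are symmetric. We have $R1=0$ and $\operatorname{av}RF=0$. So by Lemma 4, the operators $N,Q,W,W^*$ annihilate constants and map $C^\infty(M)$ continuously into $C_\diamond^\infty(M)$.

The next proof adapts the argument for surfaces with boundary in [PU1] and [GM, Prop. 3.1].

**Lemma 5.** *$W$ has a smooth kernel. If the curvature is constant, then $W=0$.*

*Proof.* For $T\ge0$ we have $R_z=\int_0^Te^{-zt}\varphi_t^*dt+e^{-zT}\varphi_T^*R_z$. Apply $\mathsf EX_\perp$, which annihilates the polar part at $z=0$, and let $z\to0$. This gives
$$W=W_T+W^T,\qquad W_T=\int_0^T\mathsf EX_\perp\varphi_t^*\mathsf E\,dt,\qquad W^T=\mathsf EX_\perp\varphi_T^*R\,\mathsf E .$$

By (F2), the kernel of $X_\perp\varphi_T^*R$ has wavefront set in
$$\{(\xi,-\Phi_T\xi)\}\cup\{(\xi,-\Phi_t\xi):t>T,\ \xi(X)=0\}\cup(E_s^*\times E_u^*).$$
The kernel of $W^T$ is a constant multiple of its pushforward to $M\times M$. Only pairs of covectors that both annihilate $V$ can contribute to the singularities of this pushforward.

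The third set contains no nonzero such pair, by (F1). For such a pair in the second set, $\xi$ annihilates $X$, $V$ and $d\varphi_{-t}V$. These vectors form a basis, since $t>0$ and there are no conjugate points. Hence $\xi=0$.

The kernel of $W^T$ is thus smooth off $\{(x,\exp_xTv):(x,v)\in SM\}$. Taking $T=0$ shows that the kernel of $W$ is smooth off the diagonal. Now fix $T>0$ smaller than the injectivity radius. It remains to show that the kernel of $W_T$ is smooth where $d(x,y)<T$.

Let $a(x,v,t)$ and $b(x,v,t)$ solve $\ddot y+K(\gamma_{x,v}(t))y=0$ with initial data $(1,0)$ and $(0,1)$. Then $b>0$ for $t>0$. The Jacobi field description of $d\varphi_t$ gives, for $f\in C^\infty(M)$,
$$X_\perp\varphi_t^*f=a\,\varphi_t^*X_\perp f,\qquad V\varphi_t^*f=-b\,\varphi_t^*X_\perp f .$$
Integrating by parts in the fibre, we get for $t>0$
$$\mathsf EX_\perp\varphi_t^*f=\mathsf E\big[V(a/b)\,\varphi_t^*f\big].\tag{6}$$
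If $K$ is constant, then $V(a/b)=0$. In that case $\mathsf EX_\perp R_zf=0$ for all $z>0$, and $W=0$.

In general, for $w\in T_xM$ consider the equation $y''(s)+|w|^2K(\exp_xsw)y(s)=0$. Let $\alpha(x,w)$ and $\beta(x,w)$ be the values at $s=1$ of its solutions with data $(1,0)$ and $(0,1)$. These functions are smooth on $TM$, with $\beta>0$, and
$$a=\alpha(x,tv),\qquad b=t\beta(x,tv).$$
Both solutions satisfy $y(1)=1-|w|^2\int_0^1(1-s)K(\exp_xsw)y(s)\,ds$. Hence $\alpha/\beta=1+|w|^2c$ with $c\in C^\infty(TM)$, and so $a/b=t^{-1}+t\,c(x,tv)$.

The area element in polar coordinates is $b\,dt\,dS_x$. By (6), the kernel of $W_T$ on $\{d(x,y)<T\}$ is
$$\frac1{2\pi}\,\frac{Vc}{\beta}\,(x,\exp_x^{-1}y),$$
where $V$ now denotes the rotation field on $TM$. This function is smooth. ∎

## 4. Proof of Theorem 1

A single transport equation gives two identities. The first is (2). The second is what makes the series converge.

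**Proposition 6.** *On $C_\diamond^\infty(M)$,*
$$QN=I+W^2,\qquad NW=-W^*N.\tag{7}$$

*Proof.* For $z>0$, define $N_z,Q_z,W_z,W_z^*$ by replacing $R$ with $R_z^\circ$ in the four expressions
$$\mathsf ER\mathsf E,\qquad -\mathsf EX_\perp RX_\perp\mathsf E,\qquad \mathsf EX_\perp R\mathsf E,\qquad \mathsf ERX_\perp\mathsf E.$$
Note that $R_z^\circ=R_z$ on mean-zero functions.

Let $f\in C_\diamond^\infty(M)$ and $u=R_zf\in L^2(SM)$. By (4), in the sense of distributions,
$$(z-X)Hu=Hf+[H,X]u=X_\perp N_zf+W_zf .$$
The right side has mean zero, and it is smooth by Lemma 4.

The operator $z-X$ is injective on $L^2$. Indeed, $(z-X)v=0$ implies $\varphi_t^*v=e^{zt}v$, while $\varphi_t^*$ is unitary. Since $Hu\in L^2$, it follows that
$$Hu=R_z\big(X_\perp N_zf+W_zf\big).\tag{8}$$

Apply $\mathsf EX_\perp$ to (8). By (4), the left side becomes $\mathsf EXu=zN_zf-f$. The right side becomes $-Q_zN_zf+W_z^2f$. Hence
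$$(Q_z+z)N_zf=f+W_z^2f .$$
Next apply $\mathsf E$ to (8). Since $\mathsf EH=0$,
$$0=W_z^*N_zf+N_zW_zf .$$
The joint continuity in Lemma 4 allows us to let $z\to0$ in both identities. This gives (7). ∎

Lemma 5 and Proposition 6 prove part (a).

**Lemma 7.** *For $F\in C^\infty_\diamond(SM)$ we have $\langle\Pi F,F\rangle\ge0$. If equality holds and $F\in\mathcal P_m$, then $F\in X\mathcal P_{m-1}$. In particular, $N$ and $Q$ are positive definite on $C_\diamond^\infty(M)$.*

*Proof.* This is standard. Since $X$ is skew-adjoint, $\operatorname{Re}\langle R_zF,F\rangle=z\|R_zF\|^2\ge0$ for $z>0$. Letting $z\to0$ gives the inequality. If equality holds, Cauchy–Schwarz gives $\Pi F=0$, and (F3) and (F4) apply.

The case $m=0$ gives the claim for $N$. For $Q$, we have $\langle Qh,h\rangle=\frac12\langle\Pi X_\perp h,X_\perp h\rangle$. If this vanishes, the case $m=1$ shows that $\star dh$ is exact. It is also coexact, so it is zero, and $h=0$. ∎

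**Proof of (b).** Put $D=(1-\Delta)^{1/4}$. By (F3), $DND$ is elliptic of order zero. It is self-adjoint, nonnegative, and preserves $L_\diamond^2(M)$. Its kernel there consists of smooth functions, so it is trivial by Lemma 7. Since $DND$ is Fredholm, $DND\ge c>0$ on $L^2_\diamond(M)$. This proves the equivalence of norms. With elliptic regularity, it also shows that $N$ is a bijection of $C^\infty_\diamond(M)$.

Let $\mathcal H$ be $H^{-1/2}_\diamond(M)$ with the inner product $(f,h)_N=\langle Nf,h\rangle$. By Lemma 5, $W$ is compact on $\mathcal H$. For smooth $f,h\in\mathcal H$, the second identity in (7) gives
$$(Wf,h)_N=\langle NWf,h\rangle=-\langle Nf,Wh\rangle=-(f,Wh)_N .$$
So $W$ is skew-adjoint on $\mathcal H$. The first identity in (7) now gives, for $f\in C^\infty_\diamond(M)$,
$$\|Wf\|_N^2=-(f,W^2f)_N=\|f\|_N^2-\langle QNf,Nf\rangle.\tag{9}$$

Suppose $q>0$. Since $W$ is compact and skew-adjoint, there is $f\in\mathcal H$ with $\|f\|_N=1$ and $Wf=\pm iqf$. This $f$ is smooth by Lemma 5, and $Nf\ne0$. By (9) and Lemma 7,
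$$q^2=1-\langle QNf,Nf\rangle<1 .\qquad∎$$

**Proof of (c).** By (7), the partial sums telescope:
$$f-\sum_{k=0}^{j-1}(-W^2)^kQNf=(-W^2)^jf .$$
Since $W:\mathcal H\to C^r(M)$ is bounded,
$$\|W^{2j}f\|_{C^r}\le C_r\|W^{2j-1}f\|_N\le C_r\,q^{2j-1}\|f\|_N .\qquad∎$$

**Proof of (d).** We have $W=0$ by Lemma 5. By (2) and (1), both $Q$ and $-\frac1{2\pi}\Delta S_K$ invert the bijection $N$ of $C^\infty_\diamond(M)$. Both annihilate constants, so they are equal. ∎

Finally we verify the stated properties of $G$. By (c), $G=N^{-1}$ on $C^\infty_\diamond(M)$, and clearly $G1=0$. Hence $G$ is symmetric and $GN=NG=I-\operatorname{av}$. The operator $Q$ extends to $\mathcal D'(M)$ by duality, and
$$\sum_{k\ge1}(-W^2)^k=-W(I+W^2)^{-1}W$$
is smoothing. So $G$ extends continuously to $\mathcal D'(M)$, and (3) holds for all mean-zero distributions.

## 5. Proof of Corollary 2

We combine Theorem 1 with the classical expression of the variance through periodic orbits.

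Let $f$ be real and smooth. Let $\psi=-\partial_t|_{t=0}\log\|d\varphi_t|_{E_u}\|$, a Hölder function with $\int_\gamma\psi=-\log\Lambda_\gamma$. Let $P(\lambda)$ be the topological pressure of $\psi+\lambda f$. We use the following results of thermodynamic formalism for mixing Anosov flows ([BR], [PP]).

* $P$ is analytic, $P(0)=0$ and $P'(0)=\operatorname{av}f$. If $\operatorname{av}f=0$, then
$$P''(0)=\lim_{T\to\infty}\frac1T\operatorname{av}\Big[\Big(\int_0^Tf\circ\varphi_t\,dt\Big)^2\Big].$$
* The zeta function
$$\zeta(s,\lambda)=\exp\sum_\gamma\sum_{j\ge1}\frac1j\,\Lambda_\gamma^{-j}\,e^{j(\lambda I_0f(\gamma)-s\ell_\gamma)}$$
converges absolutely for $\operatorname{Re}s>P(\operatorname{Re}\lambda)$. The function $(s-P(\lambda))\zeta(s,\lambda)$ extends holomorphically, without zeros, to a neighbourhood of $(0,0)\in\mathbb C^2$.

Correlations of smooth functions decay exponentially [Li]. So if $\operatorname{av}f=0$,
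$$P''(0)=\int_{\mathbb R}\operatorname{av}(f\cdot f\circ\varphi_t)\,dt=\frac{2\langle Nf,f\rangle}{\operatorname{Area}M}.$$

For small $s>0$, differentiate $\log\zeta$ once and twice in $\lambda$ at $\lambda=0$. The terms with $j\ge2$ have a bounded sum as $s\to0^+$. This is because $\Lambda_\gamma\ge e^{c\ell_\gamma}$ for some $c>0$, $|I_0f(\gamma)|\le C\ell_\gamma$, and $\sum_\gamma\Lambda_\gamma^{-1}e^{-\epsilon\ell_\gamma}<\infty$ for all $\epsilon>0$. Therefore
$$\sum_\gamma\frac{e^{-s\ell_\gamma}}{\Lambda_\gamma}I_0f(\gamma)=\frac{P'(0)}s+O(1),\qquad \sum_\gamma\frac{e^{-s\ell_\gamma}}{\Lambda_\gamma}I_0f(\gamma)^2=\frac{P'(0)^2}{s^2}+\frac{P''(0)}s+O(1).$$
The first relation gives the formula for $\operatorname{av}f$. Polarizing the second gives, for real $f_1,f_2\in C^\infty_\diamond(M)$,
$$\langle Nf_1,f_2\rangle=\frac{\operatorname{Area}M}2\lim_{s\to0^+}s\sum_\gamma\frac{e^{-s\ell_\gamma}}{\Lambda_\gamma}I_0f_1(\gamma)\,I_0f_2(\gamma).$$

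Take $f_1=f-\operatorname{av}f$ and $f_2=Gh$, where $h$ is any real test function. The left side equals $\langle f-\operatorname{av}f,h\rangle$. On the right, $I_0(Gh)(\gamma)=\langle G\delta_\gamma,h\rangle$. This proves the corollary for real $f$, and the complex case follows by linearity. The argument does not use the orientation. ∎

## 6. Tensors

Fix $m\ge0$. We have $\mathcal P_m=\bigoplus\Omega_k$, summed over $|k|\le m$ with $k\equiv m\pmod2$. Knowing $\Pi_m$ of a tensor is the same as knowing $\langle\Pi F,F'\rangle$ for all $F'\in\mathcal P_m$, where $F\in\mathcal P_m$ represents the tensor. These data are blind to $\operatorname{av}F$ and to the potential tensors $X\mathcal P_{m-1}$. We recover everything else.

For $k\ge1$ let $\mathcal T_{\pm k}=\Omega_{\pm k}\cap\ker\eta_\mp$. These are the finite-dimensional spaces of holomorphic and antiholomorphic $k$-differentials. Let $\mathcal T$ be the sum of those contained in $\mathcal P_m$, and choose a basis $\tau_1,\dots,\tau_d$ of $\mathcal T$. Put $B=\frac12\Pi$. Define $L:C^\infty(M)\to\mathcal P_m$ and an operator $G_L$ by
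$$L=I,\quad G_L=G\quad(m\text{ even});\qquad\quad L=X_\perp,\quad G_L=N\sum_{k\ge0}(-W^2)^k\quad(m\text{ odd}).$$
Thus $L^*=\mathsf E$ or $L^*=-\mathsf EX_\perp$, and by (5), $L^*BL$ equals $N$ or $Q$ respectively. By Theorem 1, its inverse on $C_\diamond^\infty(M)$ is $G_L$. Put
$$\hat\tau_j=\tau_j-LG_LL^*B\tau_j .$$
These functions lie in $\mathcal P_m$ by Lemma 4 and the relation $R^*=ARA$. They satisfy $L^*B\hat\tau_j=0$.

**Corollary 8.** *The matrix $\langle B\hat\tau_j,\hat\tau_i\rangle$ is positive definite. Every mean-zero $F\in\mathcal P_m$ satisfies*
$$F\equiv LG_LL^*BF+\sum_jc_j\hat\tau_j\pmod{X\mathcal P_{m-1}},$$
*where $(c_j)$ is the unique solution of $\sum_j\langle B\hat\tau_j,\hat\tau_i\rangle c_j=\langle BF,\hat\tau_i\rangle$. The right side uses only the data $\langle\Pi F,F'\rangle$ with $F'\in\mathcal P_m$.*

*Proof.* By ellipticity, there are orthogonal decompositions $\Omega_{\pm k}=\eta_\pm\Omega_{\pm(k-1)}\oplus\mathcal T_{\pm k}$ for $k\ge1$. Using $\eta_\pm p=Xp-\eta_\mp p$, we lower the degree of $F$ in steps of two, modulo $X\mathcal P_{m-1}+\mathcal T$. We end with a function or a one-form, and in the second case we apply the Hodge decomposition. Since $\tau_j-\hat\tau_j\in LC^\infty_\diamond(M)$, we obtain
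$$F=Xp+Lf+\sum_jc_j\hat\tau_j,\qquad p\in\mathcal P_{m-1},\quad f\in C^\infty_\diamond(M).$$
Applying $L^*B$ gives $f=G_LL^*BF$. Pairing $BF$ with $\hat\tau_i$ gives the linear system.

It remains to prove definiteness. Suppose $\hat\tau=\sum b_j\hat\tau_j$ satisfies $\langle B\hat\tau,\hat\tau\rangle=0$, and put $\tau=\sum b_j\tau_j$. By Lemma 7, $\tau+Lh=Xp$ for some $h\in C^\infty(M)$ and $p\in\mathcal P_{m-1}$.

If $m\ge2$, the components of $\tau$ in $\mathcal T_{\pm m}$ equal $\eta_\pm p_{\pm(m-1)}$. By orthogonality they vanish. For $k\ge1$, $\eta_\pm$ is injective on $\Omega_{\pm k}$, because $M$ has genus at least two and a line bundle of negative degree has no nonzero holomorphic section. Hence $p_{\pm(m-1)}=0$, and we can repeat the argument with $m-2$ in place of $m$.

If we reach $m=0$, then $\tau=0$. If we reach $m=1$, then $\tau$ is a harmonic one-form equal to the sum of an exact and a coexact form, so again $\tau=0$. Thus all $b_j$ vanish. ∎

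## 7. Proof of Theorem 3

The weight $\sigma_n$ is bounded near $0$ and is $O(e^{-t})$ at infinity, so $S$ is bounded on $L^2(M)$. So is $\Pi_0$, by [G, Thm. 3.1]. It therefore suffices to treat an eigenfunction, $-\Delta f=\mu f$ with $\mu>0$. Write $\mu=ss'$ with $s+s'=n-1$. Both $s$ and $s'$ have positive real part.

By the mean value property [He], the average of $f(\gamma_{x,v}(t))$ over $v\in S_xM$ is $\phi(t)f(x)$, where
$$\phi(t)=\phi_{n,s}(t)=C_n\int_0^\pi(\cosh t-\sinh t\cos\theta)^{-s}\sin^{n-2}\theta\,d\theta,\qquad C_n=\frac{\omega_{n-2}}{\omega_{n-1}}.$$
This is the unique smooth even solution of
$$(\sinh^{n-1}t\;\phi')'=-\mu\sinh^{n-1}t\;\phi,\qquad\phi(0)=1.\tag{10}$$

For $\operatorname{Re}s>0$ put
$$J(s)=\int_{\mathbb R}\cosh^{-s}t\,dt=\int_0^\pi\sin^{s-1}\theta\,d\theta=\frac{\sqrt\pi\,\Gamma(s/2)}{\Gamma((s+1)/2)}.$$
Then $J(s)J(s+1)=2\pi/s$. We have $\cosh t-\sinh t\cos\theta=\sin\theta\,\cosh(t-t_\theta)$, where $\sinh t_\theta=\cot\theta$. So Fubini's theorem gives, with absolute convergence,
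$$\int_{\mathbb R}\phi_{n,s}\,dt=C_nJ(s)J(s').\tag{11}$$
Hence $\Pi_0f=\omega_{n-2}J(s)J(s')f$.

In the variable $y=\cosh t$, equation (10) reads $(y^2-1)\phi_{yy}+ny\phi_y+\mu\phi=0$. Differentiating shows that $\phi_y$ solves the same equation with $(n,\mu)$ replaced by $(n+2,\mu+n)$. Moreover $\mu+n=(s+1)(s'+1)$, and $\phi_y=-\mu/n$ at $y=1$. Thus
$$-\frac{\phi'(t)}{\sinh t}=\frac\mu n\,\phi_{n+2,s+1}(t).$$
By Fubini's theorem, (10) and (11),
$$\mu\int_0^\infty\sigma_n\phi\,dt=\int_0^\infty\frac{\mu}{\sinh^nr}\int_0^r\phi(t)\sinh^{n-1}t\,dt\,dr=-\int_0^\infty\frac{\phi'(r)}{\sinh r}\,dr=\frac{\mu\,C_{n+2}}{2n}J(s+1)J(s'+1).$$
Since $C_{n+2}=\frac n{n-1}C_n$, we obtain
$$-\Delta Sf=\frac{\mu\,\omega_{n-2}}{2(n-1)}J(s+1)J(s'+1)f .$$
Multiplying the two eigenvalues gives
$$-\Delta S\,\Pi_0f=\frac{\mu\,\omega_{n-2}^2}{2(n-1)}\cdot\frac{4\pi^2}{ss'}\,f=\frac{2\pi^2\omega_{n-2}^2}{n-1}\,f.\qquad∎$$

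## References

[BC] C. Berenstein, E. Casadio Tarabusi, *Inversion formulas for the $k$-dimensional Radon transform in real hyperbolic spaces*, Duke Math. J. 62 (1991).

[BR] R. Bowen, D. Ruelle, *The ergodic theory of Axiom A flows*, Invent. Math. 29 (1975).

[DS] N. Dairbekov, V. Sharafutdinov, *Some problems of integral geometry on Anosov manifolds*, Ergodic Theory Dynam. Systems 23 (2003).

[DZ] S. Dyatlov, M. Zworski, *Dynamical zeta functions for Anosov flows via microlocal analysis*, Ann. Sci. Éc. Norm. Supér. 49 (2016).

[FS] F. Faure, J. Sjöstrand, *Upper bound on the density of Ruelle resonances for Anosov flows*, Comm. Math. Phys. 308 (2011).

[G] C. Guillarmou, *Invariant distributions and X-ray transform for Anosov flows*, J. Differential Geom. 105 (2017). Numbering follows arXiv:1408.4732.

[GK] V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980).

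[GM] C. Guillarmou, F. Monard, *Reconstruction formulas for X-ray transforms in negative curvature*, Ann. Inst. Fourier 67 (2017). Numbering follows arXiv:1511.05516.

[H1] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[H2] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, North-Holland.

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[Kl] W. Klingenberg, *Riemannian manifolds with geodesic flow of Anosov type*, Ann. of Math. 99 (1974).

[Kr] V. Krishnan, *On the inversion formulas of Pestov and Uhlmann for the geodesic ray transform*, J. Inverse Ill-Posed Probl. 18 (2010).

[Li] C. Liverani, *On contact Anosov flows*, Ann. of Math. 159 (2004).

[PP] W. Parry, M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).

[PU1] L. Pestov, G. Uhlmann, *On characterization of the range and inversion formulas for the geodesic X-ray transform*, Int. Math. Res. Not. (2004).

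[PU2] L. Pestov, G. Uhlmann, *Two dimensional compact simple Riemannian manifolds are boundary distance rigid*, Ann. of Math. 161 (2005).

[R] S. Richardson, *An inversion formula for the X-ray normal operator over closed hyperbolic surfaces*, arXiv:2501.07467 (2025).
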